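# Sharp asymptotics for the radially symmetric nonlocal Fisher–KPP equation with a free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the radially symmetric nonlocal free boundary problem of Du and Ni in dimension $N\ge2$. For every kernel with finite first moment, we prove that spreading solutions converge uniformly to the semi-wave, with a rate, and we find the exact asymptotics of the lag $ct-h(t)$ of the front. When $f'$ is Hölder continuous, the expansion $h(t)=ct-k\ln t+h_\infty+o(1)$, with an explicit $k>0$, holds if and only if the kernel has finite second moment. We also find the exact law of accelerated spreading. Previously only the orders of magnitude were known, for compactly supported and power-like kernels.

## 1. Introduction

Let $N\ge 2$, $d,\mu>0$ and $B_R=\{|x|<R\}\subset\mathbb R^N$. We consider

$$
\begin{cases}
u_t=d\,J*u-du+f(u), & |x|<h(t),\\
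u=0, & |x|\ge h(t),\\
h'(t)=\dfrac{\mu}{|\partial B_{h(t)}|}\displaystyle\int_{B_{h(t)}}\int_{\mathbb R^N\setminus B_{h(t)}}J(|x-y|)\,u(t,x)\,dy\,dx .
\end{cases}\tag{1.1}
$$

The initial function is continuous, radial, positive in $B_{h(0)}$ and zero elsewhere. Throughout we assume:

* **(J)** $J\ge0$ is bounded and continuous, $J(0)>0$, and $\int_{\mathbb R^N}J(|x|)\,dx=1$.
* **(F)** $f\in C^1([0,\infty))$, $f(0)=f(1)=0>f'(1)$, and $f<0$ on $(1,\infty)$.

We say that $f$ is *KPP* if, in addition, $f'(0)>0$ and $f(u)/u$ is nonincreasing. This is the class of [7], with the positive zero $u^*$ scaled to $1$ (which replaces $\mu$ by $\mu u^*$).

By [7, Theorem 1.1], problem (1.1) has a unique global solution, positive in $B_{h(t)}$. It *spreads* if $h(t)\to\infty$ and $u\to1$ locally uniformly. For KPP nonlinearities, every solution either spreads or vanishes [7, Theorem 1.2].

Let $\xi$ be a random vector with density $J(|\xi|)$, and let $K$ be the density of its first coordinate $\xi_1$ (called $J_*$ in [7]). Put

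$$
\tau(p)=\mathbb P(|\xi|>p),\qquad T(z)=\int_z^\infty K,\qquad G(l)=\int_{|l|}^\infty sK(s)\,ds .
$$

A *semi-wave* is a pair $(c,\Phi)$, with $c>0$ and $\Phi\in C^1([0,\infty))$ strictly increasing, such that

$$
c\Phi'=dK*\Phi-d\Phi+f(\Phi)\ \ (z>0),\quad \Phi=0\ \ (z\le0),\quad \Phi(\infty)=1,\quad c=\mu\int_0^\infty\Phi T. \tag{1.2}
$$

The last identity forces $\mathbb E|\xi|<\infty$. For KPP nonlinearities, a semi-wave exists if and only if $\mathbb E|\xi|<\infty$, and it is then unique ([5, Theorem 1.2], [7, Proposition 1.4]).

### Previous results

Du and Ni [7, 8] proved the following for spreading solutions in the KPP case, assuming more smoothness of $f$ for some statements. Here $\asymp$ means comparability up to positive constants.

* $h(t)/t\to c$ if $\mathbb E|\xi|<\infty$, and $h(t)/t\to\infty$ otherwise.
* If $J$ has compact support, then $ct-h(t)\asymp\ln t$.
* If $J(r)\asymp r^{-N-\alpha}$ at infinity, then $h\asymp t^{1/\alpha}$ for $0<\alpha<1$, and $h\asymp t\ln t$ for $\alpha=1$. Moreover, $ct-h\asymp t^{2-\alpha}$ for $1<\alpha<2$, and $ct-h\asymp\ln t$ for $\alpha\ge2$.

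To my knowledge these are the best results for (1.1). For the one-dimensional model of [2], the orders are found in [10] and the exact acceleration constants in [9]; see [3] for the fractional Laplacian. For *local* diffusion, Du, Matsuzawa and Zhou [6] obtained the exact logarithmic shift and convergence to the semi-wave; see also [1]. It is noted in [7] that the nonlocal result falls short of this precision.

### New results

Let $\omega_N$ be the area of the unit sphere of $\mathbb R^N$, and $V_{N-1}$ the volume of the unit ball of $\mathbb R^{N-1}$. Define

$$
P(R)=\frac{V_{N-1}}{\omega_N}\int_0^{2R}\tau(p)\Big(1-\frac{p^2}{4R^2}\Big)^{\frac{N-1}2}dp. \tag{1.3}
$$

This is the nonlocal perimeter of $B_R$ divided by $|\partial B_R|$. When $\mathbb E|\xi|<\infty$, set

$$
Q(R)=P(\infty)-P(R),\qquad \Lambda(R)=\int_0^RQ .
$$

Given a semi-wave, Lemma 2.1 provides a unique $\psi\in W^{1,1}(0,\infty)$ which, extended by $1$ to $z\le0$, solves the adjoint equation

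$$
-c\psi'=dK*\psi-d\psi+f'(\Phi)\psi\qquad(z>0). \tag{1.4}
$$

It is nonnegative. Define

$$
\gamma_1=\frac12\int_0^\infty y\,\Phi'(y)\int_y^\infty T(z)\,dz\,dy,\qquad
\gamma_2=\frac12\int_0^\infty\!\!\int_0^\infty\psi(z)G(z-y)\Phi'(y)\,dy\,dz,
$$

$$
M=\frac1\mu+\frac1d\int_0^\infty\psi\Phi',\qquad k=\frac{(N-1)(\gamma_1+\gamma_2)}{cM}\in(0,\infty).
$$

These constants do not depend on the initial data.

**Theorem 1.** *Suppose that a semi-wave exists; for instance, let $f$ be KPP and $\mathbb E|\xi|<\infty$. Every spreading solution has the following properties as $t\to\infty$.*

**(a)** $\displaystyle\ \sup_{x\in\mathbb R^N}|u(t,x)-\Phi(h(t)-|x|)|+|h'(t)-c|=O\big(t^{-1}+Q(t)\big)\to0.$

**(b)** $\displaystyle\ ct-h(t)\sim k\ln t+\frac{\Lambda(ct)}{cM}.$

**(c)** *Let $f'$ be locally Hölder continuous. If $\mathbb E|\xi|^2<\infty$, there is $h_\infty\in\mathbb R$ such that*
$$h(t)=ct-k\ln t+h_\infty+o(1).$$
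*If $\mathbb E|\xi|^2=\infty$, then $h(t)-ct+k\ln t\sim-\Lambda(ct)/(cM)\to-\infty$.*

**(d)** *If $f'$ is locally Lipschitz and $\mathbb E|\xi|^3<\infty$, then*
$$h(t)=ct-k\ln t+h_\infty+\frac{k^2}{c}\,\frac{\ln t}{t}+O\Big(\frac1t\Big).$$

The logarithmic shift theorem of [7] assumes that $J$ has compact support and $f\in C^2$. Under those hypotheses, (d) replaces the estimate $ct-h(t)\asymp\ln t$. Parts (a)–(c) require no regularity of the tail of $J$.

**Theorem 2.** *Assume that $f'(0)>0$, $f>0$ on $(0,1)$, and $\mathbb E|\xi|=\infty$. Assume also that, for some $q_0>1$,*
$$\tau(q_0R)\le\tfrac12\tau(R)\quad\text{for all large }R. \tag{1.5}$$
*Then every spreading solution satisfies $h'(t)\sim\mu P(h(t))$.*

Condition (1.5) holds whenever $J(r)\asymp r^{-N-\alpha}$. Kernels with infinite first moment that violate (1.5) are not treated here.

**Corollary 3.** *Let $f$ be KPP and $r^{N+\alpha}J(r)\to\ell\in(0,\infty)$ as $r\to\infty$. For $\alpha\in(0,2]\setminus\{1\}$ put*
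$$C_\alpha=\frac{2^{1-\alpha}\pi^{(N-1)/2}\,\Gamma(\frac{3-\alpha}2)}{\alpha|1-\alpha|\,\Gamma(\frac{N+2-\alpha}2)}.$$
*Every spreading solution satisfies*

$$
\begin{aligned}
h(t)&\sim(\alpha\mu\ell C_\alpha t)^{1/\alpha} &&(0<\alpha<1),\\
h(t)&\sim\mu\ell V_{N-1}\,t\ln t &&(\alpha=1),\\
ct-h(t)&\sim\frac{\ell C_\alpha}{(2-\alpha)cM}(ct)^{2-\alpha} &&(1<\alpha<2),\\
ct-h(t)&\sim\Big(k+\frac{\ell\omega_N}{8cM}\Big)\ln t &&(\alpha=2),\\
ct-h(t)&\sim k\ln t &&(\alpha>2).
\end{aligned}
$$

**Method.** We prove Theorem 1(a) with barriers of Fife–McLeod type [11] and a version of X. Chen's squeezing technique [4]. The main new step is Lemma 4.2, which converts a gap between two free boundaries into a proportional gap between the densities. We then test the equation against $\psi$. This is the classical solvability-condition idea; extending $\psi$ by $1$ makes it absorb the free boundary condition. The proof of Theorem 2 uses a splitting of the diffusion term from [7, Section 7].

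## 2. Preliminaries

For a function $g$ of one variable, write $g_R(x)=g(R-|x|)$. Set

$$
\langle v\rangle_R=\frac1{|\partial B_R|}\int_{B_R}v,\qquad
\mathcal F_R[v]=\big\langle v(x)\,\mathbb P(|x+\xi|\ge R)\big\rangle_R,\qquad
\mathcal R[U]=U_t-dJ*U+dU-f(U).
$$

The free boundary condition reads $h'=\mu\mathcal F_h[u]$. With $j(s)=(1-s)_+^{N-1}$, we have $\langle g_R\rangle_R=\int_0^\infty j(z/R)g(z)\,dz$.

**Comparison.** Let $h_1(t)\le h_2(t)\le\infty$. Let $u_1,u_2\ge0$ be bounded, continuous and locally Lipschitz in $t$, with $u_i=0$ outside $B_{h_i(t)}$. Suppose that $\mathcal R[u_1]\le0$ in $B_{h_1(t)}$ and $\mathcal R[u_2]\ge0$ in $B_{h_2(t)}$, for each $x$ and a.e. $t$. Then the inequality $u_1\le u_2$ is preserved in time.

Indeed, wherever $w=u_1-u_2>0$ both differential inequalities apply. Hence $\partial_tw_+\le C\|w_+(t)\|_\infty$, and Gronwall's lemma gives the claim. In particular, comparison with $y'=f(y)$ gives

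$$\limsup_{t\to\infty}\|u(t)\|_\infty\le1. \tag{2.1}$$

**The perimeter.** A chord of $B_R$ of length $l$, parallel to $\xi$, meets $B_R\setminus(B_R-\xi)$ in a segment of length $\min(l,|\xi|)$. Therefore

$$|B_R\setminus(B_R-\xi)|=V_{N-1}\int_0^{|\xi|}(R^2-p^2/4)_+^{(N-1)/2}\,dp .$$

Taking expectations gives $\mathcal F_R[1]=P(R)$.

The variable $\xi_1/|\xi|$ is independent of $|\xi|$. Its density on $(-1,1)$ is $p_N(\vartheta)=c_N(1-\vartheta^2)^{(N-3)/2}$, where $c_N=(N-1)V_{N-1}/\omega_N$. Consequently

$$
G(l)=\frac{c_N}{N-1}\,\mathbb E\Big[|\xi|\big(1-l^2/|\xi|^2\big)_+^{\frac{N-1}2}\Big],\qquad P(\infty)=G(0)=\int_0^\infty T. \tag{2.2}
$$

**Two scales.** From here to the end of Section 5 we fix a semi-wave, so $\mathbb E|\xi|<\infty$. For $R\ge1$ define

$$
\Sigma(R)=\mathbb E\big[|\xi|\min(|\xi|,R)\big],\qquad
\varepsilon(R)=\frac1R+\mathbb E\big[|\xi|\min(1,|\xi|^2/R^2)\big].
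$$

We have $1-(1-s^2)_+^{(N-1)/2}\asymp\min(1,s^2)$. Using this in (1.3), with Fubini's theorem and dominated convergence, we get

$$
\varepsilon(R)\asymp\frac1R+Q(R),\qquad \Lambda(R)\asymp\Sigma(R),\qquad \varepsilon(R)\le C\,\frac{\Sigma(R)}R\to0. \tag{2.3}
$$

For $s\ge1$ we also have

$$
s^{-2}\varepsilon(R)\le\varepsilon(sR)\le\varepsilon(R),\qquad \Sigma(R)\le\Sigma(sR)\le s\,\Sigma(R). \tag{2.4}
$$

**The semi-wave.** Write $\mathcal Kg(z)=\int_0^\infty K(z-y)g(y)\,dy$ and $\Psi=1-\Phi$. By (1.2), $\Phi'$ is bounded, $\Phi'(\infty)=0$, and

$$
c\Phi'(0)=d\int_0^\infty K\Phi=d\int_0^\infty T\Phi'>0,\qquad c\Phi''=d\mathcal K\Phi'-(d-f'(\Phi))\Phi'. \tag{2.5}
$$

Thus $\Phi''$ is bounded and $\Phi''\ge-C\Phi'$. It follows that $\Phi'>0$ on $[0,\infty)$.

**Lemma 2.1.** *Equation (1.4) has a unique solution in $W^{1,1}(0,\infty)$. It is nonnegative and Lipschitz, and $\psi(0+)=1$. Moreover $\Psi\in L^1(0,\infty)$, and*

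$$\int_0^\infty(\psi+\Psi)(z)\min(z,R)\,dz\le C\,\Sigma(R)\qquad(R\ge1). \tag{2.6}$$

*Proof.* Put $\mathcal Ag=-cg'-d\mathcal Kg+(d-f'(\Phi))g$. Then (1.4) reads $\mathcal A\psi=dT$. Integration by parts and (2.5) give

$$\int_0^\infty\Phi'\,\mathcal Ag=c\Phi'(0)g(0)\qquad\text{for }g\in W^{1,1}(0,\infty). \tag{2.7}$$

Let $b_0=d+\max_{[0,1]}|f'|$. Write $\mathcal Ag=-cg'+b_0g-\mathcal Bg$, where $\mathcal B$ is a positive bounded operator on $L^1(0,\infty)$.

*Existence.* Starting from $\psi^0=0$, define

$$\psi^{n+1}(z)=\frac1c\int_z^\infty e^{-b_0(y-z)/c}\,(\mathcal B\psi^n+dT)(y)\,dy .$$

This is a nondecreasing sequence in $W^{1,1}$, and $\mathcal A\psi^{n+1}=dT+\mathcal B(\psi^n-\psi^{n+1})\le dT$. By (2.5) and (2.7), $\psi^n(0)\le1$. Since $c(\psi^n)'\le b_0\psi^n$, we get $\psi^n(z)\le e^{b_0z/c}$.

Integrating $\mathcal A\psi^n\le dT$ gives $-\int f'(\Phi)\psi^n\le d\int T$. As $f'(\Phi(z))\to f'(1)<0$, these bounds show that $(\psi^n)$ is bounded in $L^1$. Its limit $\psi\ge0$ lies in $W^{1,1}$ and solves $\mathcal A\psi=dT$. The equation bounds $\psi'$, and (2.7) gives $\psi(0)=1$.

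*Uniqueness.* If $\mathcal Ag=0$, then $\mathcal A|g|\le0$ a.e. By (2.7), $g(0)=0$ and $\mathcal A|g|=0$. Hence $c|g|'\le b_0|g|$, so $g=0$.

*Integrability.* Since $\int_{\mathbb R}|\Phi(z-s)-\Phi(z)|\,dz=|s|$, integrating (1.2) gives $\int_0^Xf(\Phi)\le c+d\,\mathbb E|\xi_1|$ for all $X$. As $f'(1)<0$, this yields $\Psi\in L^1$. Next,

$$
-f'(\Phi)\psi=c\psi'+d(\mathcal K\psi-\psi)+dT,\qquad f(\Phi)=-c\Psi'+d(\mathcal K\Psi-\Psi)+dT .
$$

For $g=\psi$ and $g=\Psi$ respectively, the left side is at least $\frac12|f'(1)|g$ outside a bounded interval. Multiply by $\chi=\min(z,R)$ and integrate. We have

$$
\Big|\int\chi g'\Big|\le\|g\|_1,\qquad \int\chi(\mathcal Kg-g)=\int g(\mathcal K\chi-\chi)\le\|g\|_1\,\mathbb E|\xi_1|,\qquad\int\chi T\le\Sigma(R).
$$

Since $\Sigma(R)\ge\Sigma(1)>0$, (2.6) follows. ∎

## 3. The effect of curvature

Let $e=(1,0,\dots,0)$. For $r>0$,

$$0\le|re+\xi|-r-\xi_1\le\min\{2|\xi|,\ |\xi|^2/(2r)\}. \tag{3.1}$$

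The difference between the radial and planar problems is expressed by

$$\Delta(r,\rho)=\mathbb P\big(r+\xi_1<\rho\le|re+\xi|\big).$$

**Lemma 3.1.** *For all $r,R>0$ and $l,\rho\in\mathbb R$,*

$$
\Big|\Delta(r,r+l)-\frac{N-1}{2r}G(l)\Big|\le \frac{C}{r^2}\,\mathbb E\big[|\xi|\min(|\xi|,r)\big],\qquad \Delta(r,\rho)\le\frac Cr, \tag{3.2}
$$

$$\int_0^R\frac rR\,\Delta(r,\rho)\,dr\le\frac{2}{R}\,\mathbb E\big[|\xi|\min(|\xi|,R)\big]. \tag{3.3}$$

*Proof.* Condition on $|\xi|=s$, and put $a=l/s$ and $\kappa=s/(2r)$. By (2.2), the first estimate follows once we show that the conditional probability equals

$$\kappa c_N(1-a^2)_+^{(N-1)/2}+O\big(\kappa\min(\kappa,1)\big).$$

This is trivial for $\kappa\ge1/8$, so let $\kappa<1/8$. If $|a|\ge1$, the probability is zero, because $r+\xi_1$ and $|re+\xi|$ both lie in $(r-s,r+s)$ almost surely. If $|a|<1$, squaring shows that the event is

$$a-\kappa(1-a^2)\le\xi_1/s<a.$$

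For $\vartheta$ in this interval, $|\vartheta^2-a^2|\le3\kappa(1-a^2)$. So the interval lies in $(-1,1)$, and on it $p_N(\vartheta)=p_N(a)(1+O(\kappa))$. This proves the first estimate. The second follows because $G$ is bounded and $\mathbb E|\xi|<\infty$.

For (3.3), fix $\xi$ and let $b=\rho-\xi_1$. By (3.1), the event forces $0<b-r\le2|\xi|$ and $r(b-r)\le|\xi|^2/2$. The set $S$ of such $r>0$ has measure at most $2|\xi|$. If $r\in S$ and $r\le b/2$, then $r\le|\xi|$. If $r\in S$ and $r>b/2$, then $b-r\le|\xi|^2/b$. Hence $\int_Sr\,dr\le2|\xi|^2$, and so

$$\int_{S\cap(0,R)}\frac rR\,dr\le2\min(|\xi|,|\xi|^2/R).$$

Take expectations. ∎

For $g\in\{\Phi,\psi\}$, define $D_R[g]=J*g_R-(K*g)_R$. Inserting $g(z)=g(0)+\int_0^\infty g'(y)\mathbf 1_{\{z>y\}}\,dy$ gives

$$D_R[g](x)=-\int_0^\infty g'(y)\,\Delta(|x|,R-y)\,dy\qquad(x\ne0). \tag{3.4}$$

**Lemma 3.2.** *For $R\ge1$,*

$$\sup_{B_R}|D_R[\Phi]|\le \frac CR,\qquad\langle|D_R[\psi]|\rangle_R\le C\,\frac{\Sigma(R)}R, \tag{3.5}$$

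$$\frac c\mu-\mathcal F_R[\Phi_R]=Q(R)+\frac{(N-1)\gamma_1}R+O\Big(\frac{\Sigma(R)}{R^2}\Big), \tag{3.6}$$

$$\langle\psi_RD_R[\Phi]\rangle_R=-\frac{(N-1)\gamma_2}R+O\Big(\frac{\Sigma(R)}{R^2}\Big), \tag{3.7}$$

$$\langle\psi_R\Phi'_R\rangle_R=\int_0^\infty\psi\Phi'+O\Big(\frac{\Sigma(R)}R\Big). \tag{3.8}$$

*Proof.* For $|x|\ge R/2$, the first bound in (3.5) follows from (3.2) and (3.4). For $|x|<R/2$,

$$0\le-D_R[\Phi]\le1-J*\Phi_R\le\Psi(R/4)+\tau(R/4)\le C/R,$$

since $\Psi$ and $\tau$ are nonincreasing and integrable. The second bound in (3.5) follows from (3.3), (3.4) and $(r/R)^{N-1}\le r/R$.

Next, uniformly for $y,z\ge0$,

$$
j(z/R)\,\Delta(R-z,R-y)=\frac{N-1}{2R}G(z-y)+O\Big(\frac{\Sigma(R)+\min(z,R)}{R^2}\Big), \tag{3.9}
$$

where the left side means $0$ for $z\ge R$. For $z\le R/2$ this follows from (3.2). For $z>R/2$, the left side and the main term are both $O(1/R)$. Integrating (3.9) against $\psi(z)\Phi'(y)$ and using (2.6) proves (3.7). Estimate (3.8) follows from (2.6) and $|1-j(s)|\le C\min(s,1)$.

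Finally, $\mathcal F_R[g_R]=\int_0^\infty g\,\widetilde T$, where $\widetilde T(z)=j(z/R)\,[T(z)+\Delta(R-z,R)]$. We have $\int\widetilde T=P(R)$ and $c/\mu=P(\infty)-\int\Psi T$. Hence

$$\frac c\mu-\mathcal F_R[\Phi_R]=Q(R)+\int_0^\infty\Psi\,(\widetilde T-T).$$

The function $zT(z)$ is bounded, and $|j(s)-1+(N-1)s|\le Cs\min(s,1)$. So (3.9) gives

$$\widetilde T(z)-T(z)=\frac{N-1}R\Big(\frac{G(z)}2-zT(z)\Big)+O\Big(\frac{\Sigma(R)+\min(z,R)}{R^2}\Big).$$

Since $G(y)=yT(y)+\int_y^\infty T$, we have $\int_0^y(G/2-zT)\,dz=\frac y2\int_y^\infty T$. By Fubini's theorem, $\int\Psi\,(G/2-zT)=\gamma_1$; in particular $\gamma_1<\infty$. Now (2.6) yields (3.6). ∎

## 4. Convergence to the semi-wave

Let $\lambda=-f'(1)/4$ and

$$H(\sigma,p)=f(p)-p\int_0^1f'(p+s\sigma p)\,ds .$$

Then $(1+\sigma)f(p)-f((1+\sigma)p)=\sigma H(\sigma,p)$ and $H(0,1)=4\lambda$. So $H(\sigma,\Phi(z))\ge2\lambda$ for small $|\sigma|$ and large $z$. On bounded intervals, $\Phi'$ has a positive lower bound. We can therefore choose $A>c+\lambda$, and then $\delta_0\in(0,1/4]$ with $2A\delta_0\le c/2$, such that

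$$H(\sigma,\Phi(z))+\tfrac A2\Phi'(z)\ge2\lambda\qquad(z\ge0,\ |\sigma|\le2\delta_0). \tag{4.1}$$

By Lemma 3.2 and (2.3), there is $C_1$ such that

$$2d\sup_{B_R}|D_R[\Phi]|+2\,\big|\mu\mathcal F_R[\Phi_R]-c\big|\le\lambda C_1\varepsilon(R)\qquad(R\ge1). \tag{4.2}$$

We say that $(a,b,\delta)$ *traps* the solution at time $s$ if

$$1\le a\le h(s)\le b,\qquad 0\le\delta\le\delta_0,\qquad C_1\varepsilon(a)\le\delta_0,$$

$$(1-\delta)\Phi_a\le u(s,\cdot)\le(1+\delta)\Phi_b .$$

For such a triple and $t\ge s$, define

$$\sigma(t)=\delta e^{-\lambda(t-s)}+C_1\varepsilon(a),\qquad g_\pm'=c\pm A\sigma,\quad g_-(s)=a,\quad g_+(s)=b,$$

and let $U_\pm=(1\pm\sigma)\Phi_{g_\pm}$. Note that $0<\sigma\le2\delta_0\le1/2$ and $c/2\le g_\pm'\le3c/2$.

**Lemma 4.1.** *For $t\ge s$ we have $\pm\mathcal R[U_\pm]\ge0$ in $B_{g_\pm}$ and $\pm(g_\pm'-\mu\mathcal F_{g_\pm}[U_\pm])>0$. Consequently $g_-\le h\le g_+$ and $U_-\le u\le U_+$.*

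*Proof.* By (1.2), (4.1), (4.2) and $g_\pm\ge a$,

$$
\begin{aligned}
\pm\mathcal R[U_\pm]&=\sigma'\Phi+(1\pm\sigma)A\sigma\Phi'+\sigma H(\pm\sigma,\Phi)\mp(1\pm\sigma)\,d\,D_{g_\pm}[\Phi]\\
&\ge-\lambda\sigma+2\lambda\sigma-\lambda C_1\varepsilon(a)\ge0 .
\end{aligned}
$$

Likewise $\pm(g_\pm'-\mu\mathcal F_{g_\pm}[U_\pm])\ge(A-c-\lambda)\sigma>0$.

As long as $h\le g_+$, comparison gives $u\le U_+$. If $h=g_+$ at such a time, then $h'\le\mu\mathcal F_{g_+}[U_+]<g_+'$. So $h\le g_+$ persists for all $t\ge s$. The lower bound is proved in the same way. ∎

**Lemma 4.2.** *For each $\beta>0$ there is $\theta_*\in(0,1]$ with the following property. Let $(a,b,\delta)$ trap the solution at time $s$, and put $\eta=\min\{1,(b-a)/2\}$ and $\nu=\theta_*\eta$. Then at time $s+2$ at least one of the following holds:*

$$h\le g_+-\nu\quad\text{and}\quad u\le(1+\sigma+\beta\nu)\,\Phi_{g_+-\nu}; \tag{+}$$

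$$h\ge g_-+\nu\quad\text{and}\quad u\ge(1-\sigma-\beta\nu)\,\Phi_{g_-+\nu}. \tag{–}$$

*Proof.* We may assume $\eta>0$. Fix $L\ge2$ with

$$2\sup_{[L-1,\infty)}\Phi'\le\beta\,\Phi(L-1). \tag{4.3}$$

Fix $0<r_0\le\min(c/16,1/4)$ and $J_0>0$ such that $J\ge J_0$ on $[0,4r_0]$. The positive constants $C,C_0,\theta_i$ below do not depend on $s,a,b,\delta$.

There are two cases.

* *Case* (+): $b-h(s)\ge\eta$. Put $(u_1,h_1)=(u,h)$, $(u_2,h_2)=(U_+,g_+)$ and $g=g_+$.
* *Case* (–): otherwise $h(s)-a\ge\eta$. Put $(u_1,h_1)=(U_-,g_-)$, $(u_2,h_2)=(u,h)$ and $g=g_-$.

In both cases

$$1\le h_1\le g\le h_2,\qquad 0\le h_1'\le C_0,\qquad 0\le u_1\le u_2\le\tfrac32,\qquad u_2\ge\tfrac12\Phi_g .$$

The function $w=u_2-u_1\ge0$ vanishes outside $B_{h_2}$ and satisfies

$$w_t+Cw\ge dJ*w\quad(|x|<h_2),\qquad w_t+Cw\ge dJ*u_2\quad(h_1<|x|<h_2). \tag{4.4}$$

In particular, $e^{Ct}w$ is nondecreasing in $t$.

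*Step 1: the boundaries stay apart.* For $R\ge h_1$ we have $\mathcal F_R[u_1]=|\partial B_R|^{-1}\int_{|y|>R}J*u_1$. Its $R$-derivative is bounded in absolute value by $\frac32(1+(N-1)P(\infty))$. Thus

$$(h_2-h_1)'\ge\mu\big(\mathcal F_{h_2}[u_1]-\mathcal F_{h_1}[u_1]\big)\ge-C(h_2-h_1).$$

So $h_2-h_1\ge\eta_1:=\theta_1\eta$ on $[s,s+2]$, where we may take $\theta_1\le r_0$.

*Step 2: the moving gap raises $w$.* If $|x|\le g+r_0$, the ball of radius $4r_0$ about $x$ contains a ball of radius $r_0$ that lies in $B_{g-r_0}$. Hence

$$J*u_2(x)\ge\tfrac12J_0|B_{r_0}|\Phi(r_0).$$

By (4.4), $w_t+Cw$ is bounded below by a positive constant in the strip $h_1(t)<|x|<h_1(t)+\eta_1$.

Let $t\in[s+1,s+2]$, and suppose that $|x|=h_1(t')+\eta_1/2$ for some $t'\in[s,t]$. Since $h_1'\le C_0$, the point $x$ spends a time at least $\min\{1,\eta_1/(2C_0)\}$ in the strip during $[s,t]$. Therefore

$$w(t,x)\ge\theta_2\eta\quad\text{if }t\in[s+1,s+2]\text{ and }h_1(s)+\tfrac{\eta_1}2\le|x|\le h_1(t)+\tfrac{\eta_1}2. \tag{4.5}$$

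*Step 3: a shell of fixed width.* Let $g_1=g(s+1)$, so that $g_1\ge h_1(s)+c/2$. We claim that

$$w(s+1,x)\ge\theta_3\eta\quad\text{for }g_1-c/4\le|x|\le g_1-c/8. \tag{4.6}$$

If $|x|\le h_1(s+1)$, this follows from (4.5). Otherwise $u_1(s+1,x)=0$, and $w\ge\frac12\Phi(c/8)$.

*Step 4: spreading the gain.* Let $g_1-L\le|x|<g_1$, and fix an integer $n\ge1+(L+c)/r_0$. On a ray from the origin through $x$, choose points $x_0,\dots,x_{n-1}$ with

$$|x_0|=g_1-\tfrac{3c}{16},\qquad|x_i|\le g_1-r_0,\qquad|x_{i+1}-x_i|\le r_0,\qquad|x-x_{n-1}|\le r_0 .$$

The balls of radius $r_0$ about these points lie in $B_{h_2(t)}$ for $t\ge s+1$, and the first lies in the shell (4.6). By (4.4) and induction, on the ball about $x_i$ we have

$$e^{C(t-s-1)}w(t,\cdot)\ge\theta_3\eta\,\frac{\big(dJ_0|B_{r_0}|(t-s-1)\big)^i}{i!}\qquad(t\ge s+1).$$

One more step gives the same bound at $x$ with $i=n$. Together with (4.5), this yields

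$$w(s+2,x)\ge\theta_4\eta\quad\text{for }g(s+2)-L\le|x|\le h_1(s+2)+\eta_1/2. \tag{4.7}$$

*Step 5: conclusion.* Take $\theta_*=\min\{\theta_1/2,\ \theta_4/(2\|\Phi'\|_\infty)\}$. The assertions about $h$ follow from Step 1. Work at time $s+2$ and write $z=g-|x|$.

In case (+) we need only consider $|x|<h$. If $z\le L$, then (4.7) gives

$$u\le(1+\sigma)\Phi(z)-\theta_4\eta\le(1+\sigma)\Phi(z-\nu).$$

If $z>L$, then (4.3) gives $u\le(1+\sigma)\Phi(z)\le(1+\sigma+\beta\nu)\Phi(z-\nu)$.

In case (–) we need only consider $z\ge-\nu$. If $z\le L$, then (4.7) gives

$$u\ge(1-\sigma)\Phi(z)+\theta_4\eta\ge(1-\sigma)\Phi(z+\nu).$$

If $z>L$, then (4.3) gives $u\ge(1-\sigma)\Phi(z)\ge(1-\sigma-\beta\nu)\Phi(z+\nu)$. ∎

**Proof of Theorem 1(a).** Let $q=e^{-2\lambda}$ and $\beta=\min\{\lambda/(8A),\,(1-q)\delta_0/2\}$. Choose $a_0\ge1$ with $C_1\varepsilon(a_0)\le(1-q)\delta_0/2$.

By spreading and (2.1), there is a time $s_0$ at which $h\ge a_0$, $u\ge1-\delta_0$ on $B_{a_0}$, and $u\le1+\delta_0/2$. Then $(a_0,b_0,\delta_0)$ traps the solution at time $s_0$, provided $b_0$ is large.

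Apply Lemmas 4.1 and 4.2 repeatedly at the times $s_n=s_0+2n$. With $\nu_n=\theta_*\min\{1,(b_n-a_n)/2\}$, we obtain trapping triples satisfying $a_{n+1}\ge a_n+c$ and

$$
\begin{aligned}
\delta_{n+1}&=q\delta_n+C_1\varepsilon(a_n)+\beta\nu_n\le\delta_0,\\
b_{n+1}-a_{n+1}&=b_n-a_n+\tfrac{2A}\lambda(1-q)\delta_n+4AC_1\varepsilon(a_n)-\nu_n .
\end{aligned}
$$

Put $X_n=b_n-a_n+\frac{4A}\lambda\delta_n$ and $\varepsilon_n=\varepsilon(a_0+cn)$. For some $\theta\in(0,1)$,

$$X_{n+1}\le X_n-\tfrac12\nu_n-\tfrac{2A}\lambda(1-q)\delta_n+C\varepsilon_n\le X_n-\theta\min(X_n,1)+C\varepsilon_n .$$

Since $\varepsilon_n\to0$, we have $X_n\le1$ for all large $n$, and then $X_{n+1}\le(1-\theta)X_n+C\varepsilon_n$. By (2.4), $\varepsilon_{n+1}/\varepsilon_n\to1$. Hence $X_n=O(\varepsilon_n)$.

On $[s_n,s_{n+1}]$, both $u$ and $\Phi_h$ lie between the barriers $U_\pm$, which differ by $O(X_n+\varepsilon_n)$. So $\|u-\Phi_h\|_\infty=O(\varepsilon(t))$. Since $h(t)\ge a_0+cn$ on this interval, (4.2) gives

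$$|h'-c|\le\mu P(\infty)\|u-\Phi_h\|_\infty+|\mu\mathcal F_h[\Phi_h]-c|=O(\varepsilon(t)).$$

By (2.3), this proves (a). ∎

## 5. The position of the front

We now prove Theorem 1(b)–(d). Let $v=u-\Phi_h$, write $\langle\cdot\rangle=\langle\cdot\rangle_{h(t)}$, and put $m(t)=\langle v\psi_h\rangle$. By (a), we have $h\sim ct$, and $\|v\|_\infty$, $h'-c$ and $m$ are all $O(\varepsilon(t))$.

In $B_h$,

$$v_t=dJ*v-dv+f'(\Phi_h)v+\mathcal N+dD_h[\Phi]+(c-h')\Phi_h',$$

where $\mathcal N=f(u)-f(\Phi_h)-f'(\Phi_h)v$. If $\varpi$ is the modulus of continuity of $f'$ on $[0,2]$, then $|\mathcal N|\le|v|\,\varpi(|v|)$ for large $t$.

Since $\psi_h=1$ and $v=0$ outside $B_h$, the symmetry of $J$ gives

$$\langle\psi_h\,J*v\rangle=\langle v\,J*\psi_h\rangle-\mathcal F_h[v].$$

By (1.4), in $B_h$ we have

$$dJ*\psi_h-d\psi_h+f'(\Phi_h)\psi_h=-c\psi_h'+dD_h[\psi].$$

The function $v\psi_h$ is uniformly Lipschitz in $t$, differentiable in $t$ when $|x|\ne h(t)$, and zero outside $B_h$. So we may differentiate $m$ under the integral sign, and we obtain

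$$
\begin{aligned}
m'={}&-d\mathcal F_h[v]+d\langle\psi_hD_h[\Phi]\rangle+(c-h')\langle\psi_h\Phi_h'\rangle\\
&-\frac{(N-1)h'}h\,m+(h'-c)\langle v\psi_h'\rangle+d\langle vD_h[\psi]\rangle+\langle\psi_h\mathcal N\rangle .
\end{aligned}\tag{5.1}
$$

By (2.3), (2.4), (3.5) and $\psi\in W^{1,1}$, the second line is $O(\mathcal E(t))$, where

$$\mathcal E(t)=\varepsilon(t)\Big[\frac{\Sigma(t)}t+\varpi(C\varepsilon(t))\Big]=o(\varepsilon(t)).$$

In the first line, use $\mathcal F_h[v]=h'/\mu-\mathcal F_h[\Phi_h]$ and (3.6)–(3.8). After division by $d$, (5.1) becomes

$$M(c-h')=\frac{(N-1)(\gamma_1+\gamma_2)}h+Q(h)+\frac{m'}d+O(\mathcal E).$$

Multiplying the first two terms on the right by $h'/c=1+O(\varepsilon)$ changes them by $O(\varepsilon^2)=O(\mathcal E)$. Therefore

$$
Y(t):=ct-h-k\ln h-\frac{\Lambda(h)}{cM}-\frac{m}{dM}\qquad\text{satisfies}\qquad Y'=O(\mathcal E). \tag{5.2}
$$

Also $m\to0$ and $\ln h=\ln(ct)+o(1)$. Since $\Lambda$ is increasing and concave with $\Lambda(0)=0$, we have $\Lambda(h)\sim\Lambda(ct)$.

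**Proof of (b).** By (2.3), $\int_1^t\varepsilon\asymp\ln t+\Lambda(ct)\to\infty$. Since $\mathcal E=o(\varepsilon)$, (5.2) gives $Y=o(\ln t+\Lambda(ct))$. This is (b).

**Proof of (c).** Let $\varpi(s)\le Cs^p$ with $0<p\le1$.

If $\mathbb E|\xi|^2<\infty$, then $\Sigma$ and $\Lambda$ are bounded and $\varepsilon=O(1/t)$. So $\mathcal E=O(t^{-1-p})$ is integrable. Thus $Y$ and $\Lambda(h)$ converge, and so does $h-ct+k\ln t$.

If $\mathbb E|\xi|^2=\infty$, then $\Lambda\asymp\Sigma\to\infty$, and

$$\mathcal E(t)\le C\,\Sigma(t)t^{-2}+Ct^{-1-p}+o(Q(t)).$$

For every $L\ge1$ we have $\int_1^t\Sigma(s)s^{-2}\,ds\le\Sigma(L)+\Sigma(t)/L$. Hence $Y=o(\Lambda(ct))$, which proves the second assertion.

**Proof of (d).** Now $\mathcal E=O(t^{-2})$, $m=O(1/t)$ and $Q(R)=O(R^{-2})$. By (5.2),

$$h=ct-k\ln h+\text{const}+O(1/t).$$

In particular, $\ln h=\ln(ct)-\dfrac{k\ln t}{ct}+O(1/t)$. Substituting this back proves (d). ∎

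## 6. Accelerated spreading

**Proof of Theorem 2.** By (2.1), $h'\le(1+o(1))\mu P(h)$. For the lower bound, we show that $u$ is close to $1$ outside a boundary layer that carries little flux.

Let $I(R)=\int_0^R\tau=\mathbb E\min(|\xi|,R)$. This function is $C^1$, concave and unbounded, with $I'>0$. By (1.3), $P\asymp I$. Fix $0<\eta<1/(2q_0)$ and define $W(t)$ by

$$I(W(t))=\eta\,I(h(t)).$$

Then $W$ is $C^1$, nondecreasing and unbounded, and $W\le\eta h$ by concavity. Put

$$S(t)=\mathbb E\big[\min(|\xi|,W)^2\big],\qquad Z(t,x)=\min\{(h-|x|)_+,W\}.$$

By the Cauchy–Schwarz inequality, $I(W)\le L+\sqrt{\tau(L)S}$ for every $L$. Hence $S\to\infty$ and $I(W)=o(\sqrt S)$. Since $h'\le C\eta^{-1}I(W)$, we get

$$h'=o(\sqrt S). \tag{6.1}$$

*Two lower bounds for $J*Z^2$.* Let $h-W\le|x|<h$, so that $|x|\ge h/2$. If $|\xi|\le h/2$ and $\xi\cdot x\le-\frac34|\xi||x|$, then (3.1) gives $|x+\xi|\le|x|-|\xi|/4$. So $Z(t,x+\xi)\ge\frac14\min(|\xi|,W)$. By (1.5), for large $t$ the event $|\xi|>h/2$ contributes to $S$ at most

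$$W^2\tau(q_0W)\le\tfrac12W^2\tau(W)\le\tfrac12S.$$

The length and direction of $\xi$ are independent. Hence, for some $\theta=\theta(N)>0$ and all large $t$,

$$J*Z^2\ge\theta S\qquad\text{for }h-W\le|x|<h. \tag{6.2}$$

Since $Z$ is $1$-Lipschitz in $x$, we have $J*Z^2\ge(1-\tau(L))(1-1/L)^2Z^2$ wherever $Z\ge L^2\ge1$. Where $0<Z<L^2$, (6.2) gives $J*Z^2\ge Z^2$ for large $t$. As $L$ is arbitrary,

$$J*Z^2\ge(1-o(1))Z^2\qquad\text{uniformly in }x. \tag{6.3}$$

*A subsolution.* Choose $\kappa\in(0,d)$ with $f(s)\ge2\kappa s$ on $[0,1-\eta]$. By (6.1)–(6.3) and $J*Z^2+Z^2\ge2Z\sqrt{J*Z^2}$, there is $t_0>1$ such that for $t\ge t_0$,

$$dJ*Z^2-(d-\kappa)Z^2\ge\tfrac\kappa3\,(J*Z^2+Z^2)\ge2Zh'\,\mathbf 1_{\{Z<W\}}\qquad\text{in }B_h. \tag{6.4}$$

The function $J*u$ has a positive minimum on the compact set $\{t_0-1\le t\le t_0,\ |x|\le h(t)\}$. Since $u_t\ge dJ*u-Cu$ and $h'$ is bounded there, $u(t_0,x)$ is at least a positive multiple of $(h(t_0)-|x|)_+$. So $u\ge\sigma_0Z^2/W^2$ at time $t_0$, for some $\sigma_0>0$. Set

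$$\underline u=\min\{\sigma_0e^{\kappa(t-t_0)},\,1-\eta\}\,\frac{Z^2}{W^2}.$$

Because $W'\ge0$, we have $\partial_t(Z^2/W^2)\le2Zh'W^{-2}\mathbf 1_{\{Z<W\}}$ for a.e. $t$. Thus (6.4) gives $\mathcal R[\underline u]\le0$ in $B_h$. By comparison, $u\ge1-\eta$ on $B_{h-W}$ for all large $t$.

*The flux.* A point at distance $z$ from $\partial B_h$ satisfies $\mathbb P(|x+\xi|\ge h)\le\tau(z)$. So the layer $h-W<|x|<h$ contributes at most $I(W)\le C\eta P(h)$ to $\mathcal F_h[1]=P(h)$, with $C=C(N)$. Therefore

$$h'\ge\mu(1-\eta)(1-C\eta)P(h)$$

for large $t$. Letting $\eta\to0$ completes the proof. ∎

**Proof of Corollary 3.** We have $\tau(p)\sim\ell\omega_Np^{-\alpha}/\alpha$, and $\tau(p)\le Cp^{-\alpha}$ for all $p>0$. Substitute $p=2Rs$ in (1.3) and use dominated convergence. For $0<\alpha<1$,

$$P(R)\sim\frac{\ell V_{N-1}}\alpha(2R)^{1-\alpha}\int_0^1s^{-\alpha}(1-s^2)^{\frac{N-1}2}ds=\ell C_\alpha R^{1-\alpha}.$$

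For $1<\alpha\le2$,

$$Q(R)\sim\frac{\ell V_{N-1}}\alpha(2R)^{1-\alpha}\int_0^\infty s^{-\alpha}\Big[1-(1-s^2)_+^{\frac{N-1}2}\Big]ds=\ell C_\alpha R^{1-\alpha}.$$

Both are Beta integrals, the second after an integration by parts. Note that $C_2=\omega_N/8$. For $\alpha=1$, (1.3) gives $P(R)\sim\ell V_{N-1}\ln R$. For $\alpha>2$, $\Lambda$ is bounded.

When $\alpha\le1$, integrate the relation $h'\sim\mu P(h)$ of Theorem 2. When $\alpha>1$, apply Theorem 1(b). ∎
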